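\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Non-factorial threefold hypersurfaces with few singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\CC$ unless another one is named. Curves and surfaces may be reducible.}

\begin{document}

\begin{abstract}
Let $X\subset\PP^4$ be a non-factorial nodal hypersurface of degree $d$ that contains no surfaces of degree less than $h$, where $h\le d/2$. We show that $X$ has at least $h(d-h)(d-1)$ nodes, and that this bound is attained. We also prove the conjecture of Polizzi, Rapagnetta and Sabatino on hypersurfaces with ordinary multiple points, and answer a question of Picoco on Cayley--Bacharach sets.
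\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A non-empty finite set $\Gamma\subset\PP^n$ has the Cayley--Bacharach property $CB(r)$, where $r\ge0$, if every form of degree $r$ that vanishes at all but one of its points vanishes on $\Gamma$. For instance, a minimal set imposing dependent linear conditions on forms of degree $r$ is $CB(r)$. We prove two results saying that small sets of this kind lie on varieties of small degree.

\begin{theorem}
\label{theorem:curves}
Let $\Gamma\subset\PP^n$ be $CB(r)$, where $n\ge2$. If $|\Gamma|<h(r+3-h)$ for a natural number $h$, then $\Gamma$ lies on a curve of degree less than $h$.
\end{theorem}

\begin{theorem}
\label{theorem:surfaces}
Let $a$, $b$, $h$ be natural numbers with $2h\le b\le a+1$, and let $\Gamma\subset\PP^n$, where $n\ge3$, be a finite set such that
\begin{itemize}
\item the set $\Gamma$ is $CB(a+b-4)$, and $|\Gamma|\le ah(b-h)$,
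\item the forms of degree $a$ vanishing on $\Gamma$ have finitely many common zeros.
\end{itemize}
Then there is $k\le h$ such that $\Gamma$ lies on a surface of degree at most $k$, and $|\Gamma|\ge ak(b-k)$. Moreover, if $b=2k\ge4$, then $\Gamma$ lies in a subspace $\PP^3\subseteq\PP^n$ and in the base locus of a pencil of surfaces of degree $k$ in this subspace.
\end{theorem}

Theorem~\ref{theorem:curves} answers \cite[Question~1.1]{Pi23}. It was known for $n=2$ (see \cite{LoPi95}) and for $h\le5$ (see \cite{Pi23}), and an asymptotic version is proved in \cite{Ba24}. It contains Cheltsov's theorem \cite[Theorem~1.1]{Ch10a}. Indeed, if $\Gamma$ is $CB(2\mu-3)$ and $|\Gamma|<\mu^2$, then the least degree $k$ of a curve containing $\Gamma$ satisfies $k<\mu$ and $|\Gamma|\ge k(2\mu-k)>\mu k$.

Now let $X\subset\PP^4$ be a hypersurface of degree $d\ge3$ with isolated singularities. It is called factorial if all its Weil divisors are Cartier, and nodal if all its singular points are ordinary double points.

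\begin{remark}
\label{remark:factoriality}
If $X$ is nodal and not factorial, then its nodes impose dependent linear conditions on forms of degree $2d-5$ (see \cite{Di90}, or Lemma~\ref{lemma:periods} below).
\end{remark}

\begin{example}
\label{example:sharp}
Let $1\le h\le d/2$, and let $X$ be given by
$$
xG+F_1F_2=0,
$$
where $x$, $G$, $F_1$, $F_2$ are general forms of degrees $1$, $d-1$, $h$, $d-h$. Then $X$ is nodal and has $h(d-h)(d-1)$ nodes. It contains a surface of degree $h$, so it is not factorial. It contains no surfaces of smaller degree (see Remark~\ref{remark:sharp}).
\end{example}

Theorem~\ref{theorem:surfaces} shows that all these examples are extremal.

\begin{theorem}
\label{theorem:nodal}
Suppose that $X$ is nodal and not factorial, and that
$$
\big|\Sing(X)\big|\le h(d-h)(d-1)
$$
for a natural number $h\le d/2$. Then $X$ contains a surface of degree $k\le h$ such that $|\Sing(X)|\ge k(d-k)(d-1)$.
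\end{theorem}

\begin{proof}
By Remark~\ref{remark:factoriality}, some subset $\Gamma\subseteq\Sing(X)$ is $CB(2d-5)$. The partial derivatives of the equation of $X$ show that Theorem~\ref{theorem:surfaces} applies with $a=d-1$ and $b=d$. We get $k\le h$ and a surface $T\supset\Gamma$ of degree at most $k$, with $|\Gamma|\ge k(d-k)(d-1)$. It is enough to show that $X$ contains a surface of degree at most $k$. Suppose that it does not.

The cycle $T\cdot X$ has multiplicity at least $2$ at every point of $\Gamma$. Intersecting it with a general hypersurface of degree $d-1$ through $\Gamma$, we get $2|\Gamma|\le kd(d-1)$. Hence $d=2k\ge4$ and $2|\Gamma|=kd(d-1)$.

So $\Gamma$ lies in a hyperplane $\Pi$ and in the base locus of a pencil of surfaces of degree $k$ in $\Pi$. Let $F=0$ be one of them. Choose a point $O\in X\cap\Pi$ with $F(O)\ne0$, and replace $T$ by the surface of the pencil through $O$. Among the forms of degree $d-1$ on $\Pi$ vanishing on $\Gamma\cup O$ are the products of $F$ with the forms of degree $k-1$ vanishing at $O$, and, modulo $F$, all forms of degree $d-1$ vanishing on $\Gamma$. So they have finitely many common zeros. The same count now gives $2|\Gamma|+1\le kd(d-1)$, which is a contradiction.
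\end{proof}

The case $h=1$ of Theorem~\ref{theorem:nodal} is due to Cheltsov (see \cite{Ch10a}, \cite{Ch10b}). The case $h=2$ is the conjecture of Ciliberto and Di Gennaro \cite{CiGe04}. It was proved by Kloosterman \cite{Kl22} for $d\ge7$ and by Kvitko \cite{Kv25} for $d=6$; see \cite{Kv25} for the history of the cases $d\le4$. To our knowledge, the remaining case $d=5$ of this conjecture and all cases with $h\ge3$ are new. Thus the range of about $2d^2$ nodes is extended to $\lfloor d^2/4\rfloor(d-1)$ nodes, which is the largest number occurring in Example~\ref{example:sharp}. We make no claim beyond this range.

One can also drop the assumption that $X$ is nodal. A singular point is called ordinary if its projectivized tangent cone is smooth.

\begin{theorem}
\label{theorem:multiple}
The threefold $X$ is factorial in each of the following cases:
\begin{itemize}
\item all singular points of $X$ are ordinary, and their multiplicities $m_P$ satisfy
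$$
\sum_{P\in\Sing(X)}(m_P-1)^2<(d-1)^2;
$$
\item the sum of the Tjurina numbers of the singular points of $X$ is less than $(d-1)^2$.
\end{itemize}
\end{theorem}

The first assertion is Conjecture~D of Polizzi, Rapagnetta and Sabatino \cite{PRS14}, who proved factoriality when $\sum m_P<d$. Both bounds are sharp by Example~\ref{example:sharp} with $h=1$.

As in \cite{Kl22}, where ideas of Voisin and Otwinowska are used, we attach a Gorenstein algebra to a linear relation between points. As in \cite{Ch10a}, we use general projections and cones. The main additional step is to differentiate with respect to the choices involved, namely a hyperplane and a projection. For hyperplanes, this device is familiar from the lifting theorems of Laudal, Gruson--Peskine and Strano, and from the converse of Abel's theorem (see \cite{Gri76}).

\section{The proof for curves}
\label{section:curves}

The following is a special case of the hyperplane restriction theorem proved in \cite{Gr89}.

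\begin{theorem}
\label{theorem:Green}
Let $A$ be a standard graded algebra over an infinite field. If $\dim A_j\le j$, then $(A/\ell A)_j=0$ for a general $\ell\in A_1$.
\end{theorem}

The next lemma is a form of the well-known flat extension theorem (cf. \cite{IaKa99}).

\begin{lemma}
\label{lemma:flat}
Let $R$ be a polynomial ring over a field, and let $A=R/I$ be a graded Artinian Gorenstein algebra of socle degree $D$. Suppose that $(A/\ell A)_j=0$, where $\ell\in R_1$ and $2j\le D$. Then there is a non-empty finite subscheme $Z\subset\mathrm{Proj}(R)$ such that
\begin{itemize}
\item its ideal $I_Z$ is contained in $I$ and agrees with $I$ in degrees at most $D-j+1$,
\item it imposes independent linear conditions on forms of degree $j-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\ell\colon A_{i-1}\to A_i$ is surjective for $i\ge j$. By duality, it is injective for $i\le D-j+1$. In particular, it is bijective for $i=j$ and $i=j+1$. Complete $\ell$ to a basis of $R_1$ by forms $y_\alpha$. The operators $M_\alpha=\ell^{-1}y_\alpha$ on $A_{j-1}$ commute, because $\ell^2M_\alpha M_\beta=y_\alpha y_\beta$.

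For $G(\ell,y)\in R_i$, put $\theta(G)=G(1,M)\ell^{j-1}\in A_{j-1}$. By induction on $i$, we have in $A$
$$
\theta(G)=\ell^{j-1-i}G\ \text{ for } i\le j-1,\qquad G=\ell^{i-j+1}\theta(G)\ \text{ for } i\ge j-1.
$$
So the forms killed by $\theta$ span the ideal of a subscheme $Z\subset\{\ell\ne0\}$ of length $\dim A_{j-1}$ with the required properties.
\end{proof}

Let $\Gamma\subset\PP^n$ be $CB(r)$, and put $D=r+1$. Fix homogeneous coordinates of the points of $\Gamma$. Every point occurs in some linear relation between the values of forms of degree $r$. So there are non-zero numbers $c_P$ such that
$$
\sum_{P\in\Gamma}c_PG(P)=0
$$
for every form $G$ of degree $r$. Let $K$ be the function field of the dual projective space, and let $H$ denote both the generic hyperplane and its equation. Put $R=K[x_0,\ldots,x_n]/(H)$. Then
$$
Q(G)=\sum_{P\in\Gamma}\frac{c_PG(P)}{H(P)}
$$
is a well-defined linear function on $R_D$. Let $I\subset R$ be the ideal with $I_i=\{G\mid Q(GR_{D-i})=0\}$. We call $A=R/I$ the algebra of $\Gamma$, although it also depends on the numbers $c_P$.

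\begin{remark}
\label{remark:basic}
The functions $1/H(P)$ are linearly independent over $\CC$. So a complex form of degree at most $D$ belongs to $I$ if and only if it vanishes on $\Gamma$. Hence $Q\ne0$, and $A$ is Gorenstein of socle degree $D$. It is a quotient of the Artinian reduction $R/I_\Gamma R$, so that $\dim_KA\le|\Gamma|$.
\end{remark}

Choose $x_0$ not vanishing at any point of $\Gamma$, and pass to the affine coordinates $x=x_1/x_0$ and $y_i=x_i/x_0$, where $i\ge2$. We may write
$$
H=t+s\cdot y-x,\qquad K=\CC(s,t),\qquad s=(s_2,\ldots,s_n),
$$
and identify $R_i$ with the space of polynomials of degree at most $i$ in $K[y]$. The substitution $t=x-s\cdot y$ makes $K[y]$ a localization of $\CC[x,y,s]$. The derivation of the latter ring with respect to $s_i$ becomes
$$
\xi_i=\partial_{s_i}-y_i\partial_t,
$$
where $\partial_{s_i}$ and $\partial_t$ are the standard derivations of $K$. Since $\partial_{s_i}-y_i(P)\partial_t$ kills $H(P)$, we have
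\begin{equation}
\label{equation:transport}
Q(\xi_iG)=\partial_{s_i}Q(G)-\partial_tQ(y_iG)
\end{equation}
for every $G\in K[y]$ of degree at most $D-1$.

\begin{lemma}
\label{lemma:descent}
Suppose that $j<D$ and $I_{j+1}=R_1I_j$. Then the subscheme $Z\subset H$ defined by $I_j$ equals $W\cap H$ for a complex subscheme $W\subset\PP^n$ that has no closed associated points.
\end{lemma}

\begin{proof}
We may assume that $x_0$ does not vanish at the associated points of $Z$. Let $G\in I_j$. Applying \eqref{equation:transport} to $GG'$ with $\deg G'\le D-j-1$, we get $Q(G'\xi_iG)=0$. Thus $\xi_iG\in I_{j+1}$. So the ideal $\mathfrak{z}\subset K[y]$ generated by $I_j$ is stable under all $\xi_i$.

By Taylor's formula, the ideal $\mathfrak{z}\cap\CC[x,y,s]$ is generated by $\mathfrak{c}=\mathfrak{z}\cap\CC[x,y]$. Hence so is $\mathfrak{z}$. Let $W$ be the closure of the affine scheme defined by $\mathfrak{c}$. The morphism $W\cap H\to W$ is flat, so $W\cap H$ has no associated points on $x_0=0$. Therefore $W\cap H=Z$. The associated points of $W$ are images of points of $Z$, and they are not closed because $H$ is generic.
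\end{proof}

The next result is a version of the converse of Abel's theorem.

\begin{lemma}
\label{lemma:Abel}
Suppose that $(A/\ell A)_j=0$, where $\ell\in R_1$ and $2j\le D$, and let $Z$ be given by Lemma~\ref{lemma:flat}. Then $Z=C\cap H$ for a complex one-dimensional subscheme $C\subset\PP^n$ without isolated or embedded points. Moreover, we have $\Gamma\subset C$, and there is an injective morphism
$$
\mathcal{I}(r)\longrightarrow\omega_C,
$$
where $\mathcal{I}\subset\OO_C$ is the ideal sheaf of $\Gamma$, and $\omega_C$ is the dualizing sheaf.
\end{lemma}

\begin{proof}
The ideal $I_Z$ is $j$-regular, so $I_{j+1}=R_1I_j$, and $I_j$ defines $Z$. Thus $C$ exists by Lemma~\ref{lemma:descent}. Now choose $x_0$ general. Then $Z$ lies in the affine chart, and $C\cap\{x_0=0\}$ is a finite scheme that imposes independent conditions on forms of degree $D$. Let $\mathfrak{c}\subset\CC[x,y]$ be the ideal of $C$, and put $\mathfrak{z}=\mathfrak{c}K[y]$.

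The function $Q$ extends uniquely to a $K$-linear map $\phi\colon K[y]\to K$ that kills $\mathfrak{z}$. The expression
$$
\phi(\xi_iG)-\partial_{s_i}\phi(G)+\partial_t\phi(y_iG)
$$
is $K$-linear in $G$. It vanishes on $\mathfrak{z}$, and on polynomials of degree at most $j-1$ by \eqref{equation:transport}. So it vanishes identically.

Let $\psi(G)\in\CC(s)$ be the coefficient of $t^{-1}$ in the expansion of $\phi(G)$ at $t=\infty$. If $G\in\CC[x,y]$, then $\xi_iG=0$, so that $\partial_{s_i}\phi(G)=\partial_t\phi(y_iG)$ for all $i$. Hence $\psi(G)\in\CC$. Put $t_P=x(P)-s\cdot y(P)$. Since $\phi(1)=\sum c_P/(t-t_P)$, we have
$$
\psi\big((x-s\cdot y)^m\big)=\sum_{P\in\Gamma}c_Pt_P^m
$$
for all $m\ge0$. Comparing the coefficients of the monomials in $s$, we get $\psi(G)=\sum c_PG(P)$ for all $G\in\CC[x,y]$, and then for all $G\in\CC(s)[x,y]$. Applying this to the products $t^mG$, we see that
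$$
\phi(G)-\sum_{P\in\Gamma}\frac{c_PG(P)}{t-t_P}\in\CC(s)[t]
$$
for every $G\in\CC(s)[x,y]$. The $t_P$ are distinct. So $\phi(G)$ is a polynomial in $t$ if and only if $G$ vanishes on $\Gamma$. In particular, we have $\Gamma\subset C$, because $\phi(\mathfrak{c})=0$.

Extend the scalars to $\CC(s)$. Then $t$ defines a finite flat morphism $\tau\colon C\to\PP^1$ with generic fibre $Z$, and $\tau^*\OO(1)=\OO_C(1)$. Using $x_0$ as a trivialization, regard $\phi$ as a rational map
$$
\tau_*\big(\mathcal{I}(D)\big)\dashrightarrow\OO_{\PP^1}(-1).
$$
We have just seen that it is regular for $t\ne\infty$. Near $t=\infty$, its source is generated by the forms $G$ of degree $D$, and for them $\phi(G)=Q(G)$ vanishes at $t=\infty$. So the map is regular everywhere.

We get a morphism $\tau_*(\mathcal{I}(r))\to\omega_{\PP^1}$, and by duality a morphism $\mathcal{I}(r)\to\omega_C$. On the generic fibre, its kernel is the largest ideal of $K[y]/\mathfrak{z}$ killed by $\phi$. This ideal is zero, since $I$ and $I_Z$ agree in degree $j-1$. So the morphism is injective. It remains to give $s$ a general complex value.
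\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:curves}]
Replacing $h$ by $r+3-h$ if the latter is smaller, we may assume that $2h\le D+2$. Then
$$
\dim A\le|\Gamma|<h(D+2-h)=\sum_{i=0}^{D}\min\{i+1,\ D+1-i,\ h\}.
$$
Since $\dim A_i=\dim A_{D-i}$, there is $j\le D/2$ with $\dim A_j\le\min\{j,h-1\}$. By Theorem~\ref{theorem:Green} and Lemma~\ref{lemma:Abel}, the set $\Gamma$ lies on a curve of degree at most $\dim A_j\le h-1$.
\end{proof}

\section{The proof for surfaces}
\label{section:surfaces}

We begin with two algebraic lemmas. The first concerns ideals that contain a cone with every general vertex of codimension two.

\begin{lemma}
\label{lemma:pencil}
Let $V$ be a complex vector space with $\dim V\ge2$, let $J\subset\Sym(V)$ be a homogeneous ideal, and let $k\ge1$ and $N\ge2k-1$ be integers. Suppose that
\begin{itemize}
\item we have $J\cap\Sym^k(U)\ne0$ for a general two-dimensional subspace $U\subseteq V$,
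\item the forms in $J_{N-k+1}$ have no common zeros in $V^*\setminus0$.
\end{itemize}
Then $J_N=\Sym^N(V)$.
\end{lemma}

\begin{proof}
We use two classical facts on binary forms of degree $\nu$ in $\alpha,\beta$ (see \cite{IaKa99}). Let $\ell_i$ be pairwise non-proportional linear forms, and let $e_i$ be natural numbers with $\sum e_i\le\nu+1$. Then the sum of the spaces of forms divisible by $\ell_i^{\nu-e_i+1}$ is direct. This sum is the kernel of $\prod\partial_i^{e_i}$, where $\partial_i$ is a non-zero constant vector field that kills $\ell_i$.

Suppose that $J_N\ne\Sym^N(V)$. Let $\Sym(V)$ act on polynomial functions on $V$ by differentiation. There is a non-zero form $q$ of degree $N$ on $V$ killed by $J$. For $(u,v)$ in a suitable small ball in $V\times V$, choose a non-zero $F\in J\cap\Sym^k\langle u,v\rangle$ whose distinct linear factors vary holomorphically and have constant multiplicities $e_i$.

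The operator $F$ kills $q$ and its derivative $\partial_zq$ along any $z\in V$. So there are unique decompositions
$$
q(\alpha u+\beta v)=\sum_iq_i,\qquad(\partial_zq)(\alpha u+\beta v)=\sum_iq_i^z,
$$
where $q_i$ is divisible by $\ell_i^{N-e_i+1}$, and $q_i^z$ is divisible by $\ell_i^{N-e_i}$. Here $\ell_i$, $q_i$, $q_i^z$ are forms in $\alpha,\beta$ that depend holomorphically on $(u,v)$. By uniqueness, the form $q_i^z$ is linear in $z$, and we have $\partial_\alpha q_i=q_i^u$ and $\partial_\beta q_i=q_i^v$.

Differentiate the first decomposition along a vector $(z,z')\in V\times V$. We get
$$
\sum_i\big(\dot q_i-\alpha q_i^z-\beta q_i^{z'}\big)=0.
$$
The $i$-th summand is divisible by $\ell_i^{N-e_i}$, and $\sum(e_i+1)\le2k\le N+1$. So every summand vanishes.

Thus the differential of the function $q_i(u,v,\alpha,\beta)$ vanishes on the kernel of the differential of $\alpha u+\beta v$. Near $(\alpha,\beta)=(1,0)$, we can therefore write locally $q_i=p_i(\alpha u+\beta v)$ for a holomorphic function $p_i$. Since $\partial_\beta^{N+1}q_i=0$, the function $p_i$ is a polynomial. It is homogeneous of degree $N$, and $q=\sum p_i$.

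Discard the $p_i$ that are zero. On a general plane, the form $p_i$ has a linear factor of multiplicity at least $N-e_i+1>N/2$. Hence $p_i=L_i^{m_i}B_i$, where $L_i\in V^*$ restricts to a multiple of $\ell_i$, the form $B_i$ is not divisible by $L_i$, and $m_i\ge N-e_i+1$.

Let $G\in J_{N-k+1}$. Then $\sum Gp_i=0$, where $Gp_i$ has degree $k-1$ and is divisible by $L_i^{k-e_i}$. Restricting to the planes $\langle u,v\rangle$, we get $Gp_i=0$. On the other hand, we have $\deg G\le m_i$, and
$$
Gp_i\equiv c\,G(L_i)L_i^{m_i-\deg G}B_i\mod L_i^{m_i-\deg G+1}
$$
with $c\ne0$. So $L_i$ is a common zero of the forms in $J_{N-k+1}$, which is a contradiction.
\end{proof}

Let $R$ be a polynomial ring in three variables over an infinite field, and let $A=R/I$ be a graded Artinian Gorenstein algebra of socle degree $D$. Put $g_i=\dim A_i-\dim A_{i-1}$. The following is part of \cite[Theorem~4.2]{St78}.

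\begin{theorem}
\label{theorem:Stanley}
There is a natural number $m\le D/2+1$ such that $g_i=i+1$ for $0\le i<m$, and $g_{m-1}\ge g_m\ge\cdots\ge g_{\lfloor D/2\rfloor}\ge0$.
\end{theorem}

Together with the symmetry of the Hilbert function, this shows that $g_j=0$ implies $g_{j+1}=0$ when $2j\le D$. The second lemma is an analogue of a theorem of Davis \cite{Da85}. For the case $k=0$, cf. \cite[Chapter~5]{IaKa99}.

\begin{lemma}
\label{lemma:Davis}
Suppose that $g_j=g_{j+1}=k\le j$ and $2j\le D$. Then
\begin{itemize}
\item we have $I_{j+1}=R_1I_j$, and the greatest common divisor $F$ of $I_j$ has degree $k$,
\item the Hilbert function of $R/(I:F)$ has first differences $g_{i+k}-k$ for $0\le i\le j-k$,
\item if $k=0$, then $(A/\ell A)_j=0$ for a general $\ell\in R_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $I_j\ne0$, because $g_j\le j$. The minimal free resolution of $A$ is self-dual and ends with $R(-D-3)$. So there is a minimal syzygy of degree at least $D+3-j>j+1$. Moreover, all coefficients of the unique relation between the minimal syzygies are non-zero. Hence the minimal syzygies of degree at most $j+1$ are linearly independent over $R$.

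Let $q$ be their number, and let $f_1,\ldots,f_p$ be the minimal generators of $I$ of degree at most $j+1$. The Hilbert series gives $g_{j+1}-g_j=1-p+q$, so that $p=q+1$. It then shows that $k$ equals $\sum\deg f_\alpha$ minus the sum of the degrees of our $q$ syzygies. These independent syzygies involve at least $q+1$ generators if $q>0$, and only generators of degree at most $j$. So all $f_\alpha$ have degree at most $j$, and $I_{j+1}=R_1I_j$.

The signed maximal minors of the matrix of our syzygies have degrees $\deg f_\alpha-k$, and they are equal to $Ef_\alpha/F$ for some form $E\ne0$. Put $k'=\deg F=k+\deg E$. The algebra $R/(I:F)$ is zero or Gorenstein of socle degree $D-k'$. Since $F$ divides $I_i$ for $i\le j$, its first differences are $g_{i+k'}-k'$ for $0\le i\le j-k'$. Taking $i=j-k'$ and using Theorem~\ref{theorem:Stanley}, we get $k\ge k'$. So $k'=k$, and $E$ is a constant.

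If $k=0$, then $R/(f_1,\ldots,f_p)$ is Cohen--Macaulay of dimension one by the Hilbert--Burch theorem. Hence $\dim(A/\ell A)_j=g_j=0$.
\end{proof}

Let $\Gamma$, $a$, $b$, $h$ satisfy the hypotheses of Theorem~\ref{theorem:surfaces}. By B\'ezout's theorem, a curve of degree $\delta$ contains at most $a\delta$ points of $\Gamma$. Let $\pi\colon\PP^n\dashrightarrow\PP^3$ be a general linear projection, and put $\Gamma'=\pi(\Gamma)$. This set is also $CB(a+b-4)$.

\begin{lemma}
\label{lemma:focal}
An integral curve in $\PP^3$ of degree $\delta$ and geometric genus $\gamma$ contains at most $\max\{a\delta,\ 3\delta+2\gamma-2\}$ points of $\Gamma'$.
\end{lemma}

\begin{proof}
Recall the classical fact that only finitely many integral plane curves of degree $\delta$ and geometric genus $\gamma$ pass through a given set of more than $3\delta+2\gamma-2$ points. Indeed, a one-parameter family of them gives a smooth fibred surface with a generically finite morphism to $\PP^2$. The ramification divisor has degree $3\delta+2\gamma-2$ on a general fibre, but it contains a horizontal curve over each of the given points.

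Suppose that the lemma fails. There are finitely many triples $(\delta,\gamma,\Lambda)$ with $\Lambda\subseteq\Gamma$ and
$$
|\Lambda|>\max\{a\delta,\ 3\delta+2\gamma-2\}.
$$
So for one of them, and for general linear forms $x_0,x_1,x_2,z$, the image of $\Lambda$ under $(x_0:x_1:x_2:z)$ lies on an integral curve of degree $\delta$ and geometric genus $\gamma$. Since the coordinates on $\PP^3$ are general, we may assume that this curve misses $(0:0:0:1)$ and projects birationally from this point. Let $B$ be its normalization, let $\nu\colon B\to\PP^2$ be the projection, and choose a point $b_P\in B$ over the image of each $P\in\Lambda$.

Fix $x_0,x_1,x_2$ and vary $z$. By the fact above, there are finitely many possibilities for the data $(B,\nu,(b_P))$. For each of them, consider the linear forms $z$ for which there is $\zeta\in H^0(\nu^*\OO(1))$ with
$$
\frac{\zeta}{\nu^*x_0}(b_P)=\frac{z}{x_0}(P)\quad\text{for all }P\in\Lambda.
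$$
They make up a linear subspace. The union of these subspaces is dense, so one of them consists of all linear forms. The corresponding $\nu$ lifts to a morphism $B\to\PP^n$ whose image has degree $\delta$ and contains $\Lambda$. Then $|\Lambda|\le a\delta$, which is a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:mean}
Let $\Delta\subseteq\Gamma'$ be $CB(r)$, where $r=a+\beta-4$ and $\beta\le a+1$. Suppose that the algebra of $\Delta$ has $g_j=0$ for some $j$ with $0\le2j\le r+1$. Then
$$
\sum_{i<j}g_i(2i+2-\beta)\ge0.
$$
\end{lemma}

\begin{proof}
Suppose that the sum is negative. By Lemmas~\ref{lemma:Davis} and~\ref{lemma:Abel}, we get a scheme $C\supset\Delta$ and an injection $\mathcal{I}(r)\to\omega_C$. The Hilbert function of a general hyperplane section of $C$ has first differences $g_0,\ldots,g_{j-1},0,0,\ldots$. As in Castelnuovo's bound, this Hilbert function does not exceed the first difference of the Hilbert function of $C$. Summing up, we get
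\begin{equation}
\label{equation:Castelnuovo}
-2\chi(\OO_C)\le\sum_{i<j}(2i-2)g_i<(\beta-4)\deg C.
\end{equation}

Let $C_1,C_2,\ldots$ be the reduced irreducible components of $C$, let $\delta_p$ be their degrees, and let $\mu_p$ be their multiplicities in $C$. Filter each of the sheaves $\mathcal{I}$, $\OO_C$, $\omega_C$ by the subsheaves of sections supported on $C_1\cup\cdots\cup C_p$, and denote the successive quotients by $\gr_p$. They are supported on $C_p$ and have no sections with finite support. Put
$$
\kappa_p=\chi(\gr_p\omega_C)-\chi(\gr_p\OO_C).
$$
Then $\sum\kappa_p=-2\chi(\OO_C)$. So by \eqref{equation:Castelnuovo} there is $p$ with $\kappa_p<(\beta-4)\mu_p\delta_p$.

The sheaf $\gr_p\mathcal{I}$ has colength at most $|\Delta\cap C_p|$ in $\gr_p\OO_C$. Its twist by $r$ embeds into $\gr_p\omega_C$, and the cokernel has finite length, since $\OO_C$ and $\omega_C$ have the same generic lengths. Therefore
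$$
|\Delta\cap C_p|\ge r\mu_p\delta_p-\kappa_p>a\mu_p\delta_p.
$$

If $\mu_p=1$, then $\gr_p\OO_C\subseteq\OO_{C_p}$ and $\omega_{C_p}\subseteq\gr_p\omega_C$, with cokernels of finite length. So
$$
3\delta_p+2p_a(C_p)-2\le3\delta_p+\kappa_p<(\beta-1)\delta_p\le a\delta_p.
$$

Suppose that $\mu_p\ge2$. A general hyperplane section of $C_p$ imposes independent conditions on forms of degree $j-1$, so Castelnuovo's bound gives $2p_a(C_p)-2\le(2j-4)\delta_p$. Hence
$$
3\delta_p+2p_a(C_p)-2\le(2j-1)\delta_p\le r\delta_p<a\mu_p\delta_p.
$$
In both cases, the curve $C_p$ contradicts Lemma~\ref{lemma:focal}.
\end{proof}

Let $A=R/I$ be the algebra of $\Gamma'$. Its socle degree $D=a+b-3$ satisfies
$$
2b-4\le D\le2a-2.
$$
Let $m$ be given by Theorem~\ref{theorem:Stanley}; it does not depend on the general projection $\pi$. For $p=1,\ldots,m$, the integers $i\le D/2$ with $g_i\ge p$ form an interval $[p-1,e_p]$, and $e_1\ge\cdots\ge e_m$. Put
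$$
n_p=e_p-p+2,\qquad u_p=e_p+p+1-b,\qquad\sigma_k=\sum_{p>k}n_pu_p.
$$
Then $a\ge n_1>\cdots>n_m\ge1$. We also have $u_p<a$, since $p\le e_p+1$ and $2e_p\le D$. The symmetry of the Hilbert function gives
\begin{equation}
\label{equation:length}
\dim A=\sum_{i\le D/2}g_i(D+1-2i)=\sum_{p=1}^{m}n_p(a-u_p).
\end{equation}

\begin{lemma}
\label{lemma:sigma}
The inequality $\sigma_k\ge0$ holds for $k=0,\ldots,m$.
\end{lemma}

\begin{proof}
Suppose that the minimum of the numbers $\sigma_k$ is negative, and take the largest $k$ for which it is attained. Then $k<m$ and $u_{k+1}<0$. Put $j=e_{k+1}+1\ge k+1$.

If $k=0$, then $j\le b-2\le D/2$ and $g_j=0$. Lemma~\ref{lemma:mean} gives $\sigma_0\ge0$, which is a contradiction.

Suppose that $k\ge1$. Then $u_k\ge0$, because $\sigma_{k-1}\ge\sigma_k$. So $e_k\ge e_{k+1}+2$, and $g_j=g_{j+1}=k$. Let $F$ be the form of degree $k$ given by Lemma~\ref{lemma:Davis}. It defines the divisorial part of the scheme cut out by $I_j$, so by Lemma~\ref{lemma:descent} we may assume that it is a complex form on $\PP^3$.

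We have $F\notin I$, since $k<m$. Hence the set $\Delta=\Gamma'\setminus\{F=0\}$ is not empty. The numbers $c_PF(P)$ show that it is $CB(a+b-k-4)$, and its algebra is $R/(I:F)$. Apply Lemma~\ref{lemma:mean} with $\beta=b-k$, and with $j-k$ in place of $j$. We get
$$
0\le\sum_{i=k}^{j-1}(g_i-k)(2i+2-b-k)=\sum_{p>k}n_p(u_p-k)\le\sigma_k,
$$
which is again a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:count}
We have $m\le h$ and $\dim A\ge am(b-m)$. If $\dim A=am(b-m)$ and $m\ge2$, then $u_m=0$.
\end{lemma}

\begin{proof}
Put $w_0=0$ and $w_p=a/n_p-1$. Then $0\le w_1<\cdots<w_m$, and
$$
n_p(a-u_p)=a(b+1-2p)+w_pn_pu_p.
$$
By \eqref{equation:length} and summation by parts, we have
$$
\dim A-am(b-m)=\sum_{p=1}^m(w_p-w_{p-1})\sigma_{p-1}.
$$
In view of Lemma~\ref{lemma:sigma}, this proves everything except the inequality $m\le h$.

Suppose that $m>h$. Since $\dim A\le|\Gamma|$, we have
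$$
0\ge\dim A-ah(b-h)=\sum_{p\le h}w_pn_pu_p+\sum_{p>h}n_p(a-u_p).
$$
The last sum is positive, so there is a largest $q\le h$ with $u_q<0$. For $p>h$, we have
$$
u_p\le2e_p+2-b\le2e_q+2-b=n_q+u_q-1<n_q,
$$
which gives $a-u_p>w_qu_p$. For $q<p\le h$, we have $w_pu_p\ge w_qu_p$. Therefore
$$
0>\sum_{p=1}^mw_{\min\{p,q\}}n_pu_p=\sum_{p=1}^q(w_p-w_{p-1})\sigma_{p-1},
$$
which contradicts Lemma~\ref{lemma:sigma}.
\end{proof}

We will show that Theorem~\ref{theorem:surfaces} holds with $k=m$. We already know that $|\Gamma|\ge am(b-m)$.

\begin{lemma}
\label{lemma:boundary}
The assertion of Theorem~\ref{theorem:surfaces} holds if $2m\ge b-1$.
\end{lemma}

\begin{proof}
In this case $m=h$, so that $|\Gamma|=\dim A=am(b-m)$. Thus $A$ is the Artinian reduction of $\Gamma'$. The space of linear relations between the values on $\Gamma'$ of forms of degree $D-2$ then has dimension $\dim A_D+\dim A_{D-1}\le4$. Every linear form $z$ on $\PP^n$ gives such a relation, with coefficients $c_Pz(P)$. So $\Gamma$ lies in a subspace $\PP^3$, and we may identify $\Gamma$ with $\Gamma'$.

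The space of forms of degree $m$ on $\PP^3$ vanishing on $\Gamma$ has dimension $\dim I_m=m+1-g_m$. Note that $g_m\le0$ if $m>D/2$. So in any case $g_m\le m$, and this space is not zero. If $b=2m\ge4$, then $u_m=0$ by Lemma~\ref{lemma:count}. This means that $e_m=m-1$, so $g_m\le m-1$, and we get a pencil.
\end{proof}

Suppose now that $2m\le b-2$. We have $u_m\ge0$ by Lemma~\ref{lemma:sigma}, so that $e_m\ge m+1$ and $g_m=g_{m+1}=m$. By Lemmas~\ref{lemma:Davis} and~\ref{lemma:descent}, the space $I_m$ is spanned by a complex form. It vanishes on $\Gamma'$ by Remark~\ref{remark:basic}. Thus the following lemma completes the proof of Theorem~\ref{theorem:surfaces}.

\begin{lemma}
\label{lemma:lifting}
Let $\Gamma\subset\PP^n$ be any set that is $CB(a+b-4)$, where $2k+2\le b\le a+1$, and such that the forms of degree $a$ vanishing on $\Gamma$ have finitely many common zeros. If a general projection of $\Gamma$ to $\PP^3$ lies on a surface of degree at most $k$, then so does $\Gamma$.
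\end{lemma}

\begin{proof}
We use induction on $k\ge1$. Let $B$ be the set of common zeros of the forms of degree $k$ vanishing on $\Gamma$. It is contained in the cones over the given surfaces in $\PP^3$, so that $\dim B\le2$.

Suppose that $\dim B\le1$. Take general linear forms $\ell$ and $\ell'$. Let $V$ be the space of linear forms modulo $\ell$ and $\ell'$, and let $J\subset\Sym(V)$ be the image of the ideal of $\Gamma$. The forms in $J_k$ have no common zeros. The preimage of a general plane $U\subseteq V$ defines a general projection to $\PP^3$, and $\ell=\ell'=0$ is a general line in this $\PP^3$. So the equation of the corresponding cone gives a non-zero element of $J\cap\Sym^k(U)$.

By Lemma~\ref{lemma:pencil}, the ideal $J$ contains all forms of degree $j=2k-1$. This remains true if $\ell'$ is replaced by the generic form $H$. So the algebra $A$ of $\Gamma$ satisfies $(A/\ell A)_j=0$. Since $j\le b-3$, we have $2j\le D$ and $a\le D-j+1$. By Lemma~\ref{lemma:flat}, the forms of degree $a$ vanishing on $\Gamma$ have a common zero on the generic hyperplane, which is a contradiction.

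Thus $B$ contains an irreducible surface $T$, of degree $e$ say. For a general projection $\pi$, the surface $\pi(T)$ has degree $e$, is a component of the given surface, and contains no points of $\pi(\Gamma\setminus T)$. In particular $e\le k$, and we are done if $\Gamma\subset T$. Otherwise, multiplying the numbers $c_P$ by the equation of $\pi(T)$, we see that $\Gamma\setminus T$ is $CB(a+b-e-4)$. Its general projection lies on a surface of degree at most $k-e$. By induction, so does $\Gamma\setminus T$.
\end{proof}

\section{The proof for isolated singularities}
\label{section:multiple}

Let $X\subset\PP^4$ be a hypersurface of degree $d\ge3$ with isolated singularities. Suppose that $X$ contains an irreducible surface $T$ that is not a Cartier divisor. Let $S$ be a general hyperplane section of $X$, and put $C=T\cdot S$. Take this hyperplane to be the one at infinity, and let $f(x_1,\ldots,x_4)=0$ be the affine equation of $X$.

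\begin{lemma}
\label{lemma:class}
The class of $C$ in $H^2(S,\mathbb{Q})$ is not proportional to the hyperplane class.
\end{lemma}

\begin{proof}
Otherwise $\OO_S(C)\cong\OO_S(e)$ for an integer $e$, by the Lefschetz theorem. Put $\mathcal{F}=\OO_X(T-eS)$. This sheaf is reflexive, so $H^1(\mathcal{F}(i))=0$ for $i\ll0$. Since $H^1(\OO_S(i))=0$ for all $i$, we get $H^1(\mathcal{F}(-1))=0$. So the section $1$ of $\OO_S$ lifts to $\mathcal{F}$. The divisor of this lift misses $S$ and is therefore zero. Then $T\sim eS$, which is a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:periods}
There are linear functions $\lambda_P$ on $\CC[x_1,\ldots,x_4]$, for $P\in\Sing(X)\cap T$, such that
\begin{itemize}
\item the function $\lambda_P$ factors through the Tjurina algebra $\OO_{\CC^4,P}/(f,\partial_1f,\ldots,\partial_4f)$,
\item the sum $\lambda=\sum\lambda_P$ kills all polynomials of degree at most $2d-5$, but not all polynomials of degree $2d-4$,
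\item if $P$ is an ordinary point of multiplicity $m$, then $\lambda_P$ kills $\mathfrak{m}_P^{2m-3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma_P$ be the $3$-cycle cut out on $T$ by a small sphere around $P$, and let $\tilde\gamma_P\subset\CC^4\setminus X$ be the Leray tube over it. For a holomorphic germ $G$ at $P$, put
$$
\lambda_P(G)=\int_{\tilde\gamma_P}\eta_G,\qquad\eta_G=\frac{G\,dx_1\wedge\cdots\wedge dx_4}{f^2}.
$$
If $G\in(f,\partial_1f,\ldots,\partial_4f)$, then $\eta_G$ differs by an exact form from a $4$-form with a simple pole along $X$. The residue of the latter is a holomorphic $3$-form on the smooth locus of $X$, which vanishes on the complex surface $T$. So $\lambda_P(G)=0$.

Remove from $T$ the small balls and a tubular neighborhood of $S$. The resulting chain shows that $\sum\gamma_P$ is homologous in $X\setminus(S\cup\Sing(X))$, up to sign, to the tube over $C$. Suppose that $G$ is a polynomial of degree at most $2d-4$. Then $\eta_G$ has at most a simple pole along the hyperplane at infinity. Taking residues along this hyperplane and along $X$, we get
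$$
\lambda(G)=c\int_C\mathrm{Res}_S\frac{\bar G\,\Omega}{\bar f^{\,2}},\qquad c\ne0,
$$
where $\bar G$ is the part of $G$ of degree $2d-4$, the form $\bar f$ is the leading form of $f$, and $\Omega$ generates $\Omega^3_{\PP^3}(4)$. By \cite{Gri69}, these residues span $H^{2,0}(S)\oplus H^{1,1}_{\mathrm{prim}}(S)$. The class of $C$ is real, so it is not orthogonal to all of them by Lemma~\ref{lemma:class}. This proves the second assertion.

Let $P$ be an ordinary point of multiplicity $m$, placed at the origin, and let $f_m$ be the initial form of $f$. On the real oriented blow up of $P$, the proper transform of $X$ is transversal to the boundary sphere. So there is a compact cycle $\zeta\subset\{f_m\ne0\}$ such that $\tilde\gamma_P$ is homologous to $\varepsilon\zeta$ in $\CC^4\setminus X$ for all small $\varepsilon>0$. If $G\in\mathfrak{m}_P^{2m-3}$, then the integral of $\eta_G$ over $\varepsilon\zeta$ is $O(\varepsilon)$. Hence $\lambda_P(G)=0$.
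\end{proof}

Put $D=2d-4$ and $R=\CC[x_1,\ldots,x_4]$. The restriction of $\lambda$ to $R_D$ defines a graded Gorenstein algebra $A=R/I$ of socle degree $D$, where $I_i=\{G\mid\lambda(GR_{D-i})=0\}$.

\begin{remark}
\label{remark:leading}
If $\lambda$ kills all multiples of a polynomial, then the leading form of this polynomial lies in $I$. In particular, the partial derivatives of $\bar f$ lie in $I$. Since $S$ is smooth, the forms in $I_{d-1}$ have no common zeros.
\end{remark}

\begin{lemma}
\label{lemma:Tjurina}
The sum of the Tjurina numbers of $X$ is at least $(d-1)^2$.
\end{lemma}

\begin{proof}
This sum is at least $\dim A$ by Remark~\ref{remark:leading}. If $\dim A<(d-1)^2$, then $\dim A_j\le j$ for some $j\le d-2$. Since $d-1\le D-j+1$, the forms in $I_{d-1}$ then have a common zero by Theorem~\ref{theorem:Green} and Lemma~\ref{lemma:flat}, which is a contradiction.
\end{proof}

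Suppose that all singular points of $X$ are ordinary and that $\sum(m_P-1)^2<(d-1)^2$. The next lemma uses Zariski decomposition in the same way as Sakai's proof of Reider's theorem.

\begin{lemma}
\label{lemma:cone}
For general $u,v\in R_1$, there is a non-zero polynomial $F(u,v)$ of degree at most $d-2$ such that $\lambda(FG)=0$ for all $G\in R$.
\end{lemma}

\begin{proof}
Map $\Sing(X)$ to $\CC^2\subset\PP^2$ by $(u,v)$, and let $Y$ be the blow up of $\PP^2$ at the image. Let $E_P$ be the exceptional curves, and let $\Lambda$ be the pull back of a line. The divisor
$$
L=(2d-2)\Lambda-\sum_P(2m_P-2)E_P
$$
is big, since $L^2>0$ and $L\cdot\Lambda>0$. Let $L=M+N$ be its Zariski decomposition, where $M$ is nef and big, $N$ is effective, and $M\cdot N=0$. Then
$$
(M-N)^2=L^2>0,\qquad(M-N)\cdot M=M^2>0.
$$
The Hodge index theorem gives $(M-N)\cdot\Lambda>0$, that is, $N\cdot\Lambda<d-1$. So the image of $\lfloor N\rfloor$ in $\PP^2$ is a divisor of degree $k\le d-2$. Let $F(u,v)$ be its affine equation. We have
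$$
K_Y+L-\lfloor N\rfloor\sim(2d-5-k)\Lambda-\sum_P\beta_PE_P,\qquad\beta_P\ge2m_P-3-\mathrm{mult}_PF.
$$

The left-hand side is $K_Y+\lceil M\rceil$. Its first cohomology group is zero by the Kawamata--Viehweg vanishing theorem, which needs no normal crossing assumption on a smooth surface (see \cite[Theorem~5.1]{Sa84}). Hence the polynomials of degree at most $2d-5-k$ in $u,v$ take arbitrary prescribed values modulo the $\beta_P$-th powers of the maximal ideals of the images of the points $P$. Here a non-positive power means the unit ideal. By semicontinuity, the same holds, with the same $k$ and $\beta_P$, for a general pair $u',v'\in R_1$.

The function $\lambda'(G)=\lambda(FG)$ kills $\bigcap\mathfrak{m}_P^{\beta_P}$ and all polynomials of degree at most $2d-5-k$, by Lemma~\ref{lemma:periods}. So it kills $\CC[u',v']$. Since the powers of general linear forms span $R$, we get $\lambda'=0$.
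\end{proof}

By Remark~\ref{remark:leading} and Lemma~\ref{lemma:cone}, the ideal $I$ satisfies the hypotheses of Lemma~\ref{lemma:pencil} with $k=d-2$ and $N=2d-4$. Hence $I_{2d-4}=R_{2d-4}$, which contradicts Lemma~\ref{lemma:periods}. Together with Lemma~\ref{lemma:Tjurina}, this proves Theorem~\ref{theorem:multiple}.

\begin{remark}
\label{remark:sharp}
Suppose that the threefold in Example~\ref{example:sharp} contains an irreducible surface $T$ of degree less than $h$. Then $T$ is not Cartier. By Lemma~\ref{lemma:periods}, the nodes lying on $T$ impose dependent conditions on forms of degree $2d-5$. The nodes of $X$ form the complete intersection $x=G=F_1=F_2=0$. By the Cayley--Bacharach theorem, they satisfy a unique relation in degree $2d-5$ up to a scalar, and it involves all of them. So $T$ contains all nodes. A cone over $T$ with a general vertex is then a hypersurface of degree less than $h$ through the nodes whose equation is not divisible by $x$. But the ideal $(x,G,F_1,F_2)$ contains no such form.
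\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba24}
I.\,Banerjee, \emph{Error terms for the motives of discriminant complements and a Cayley--Bacharach theorem}, arXiv:2403.07272.

\bibitem{Ch10a}
I.\,Cheltsov, \emph{Factorial threefold hypersurfaces}, J. Algebraic Geom. \textbf{19} (2010), 781--791.

\bibitem{Ch10b}
I.\,Cheltsov, \emph{On a conjecture of Ciliberto}, Sb. Math. \textbf{201} (2010), 1069--1090.

\bibitem{CiGe04}
C.\,Ciliberto, V.\,Di Gennaro, \emph{Factoriality of certain hypersurfaces of $\PP^4$ with ordinary double points}, Encyclopaedia Math. Sci. \textbf{132}, Springer, 2004.

\bibitem{Da85}
E.\,Davis, \emph{Complete intersections of codimension $2$ in $\PP^r$: the Bezout--Jacobi--Segre theorem revisited}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{43} (1985), 333--353.

\bibitem{Di90}
A.\,Dimca, \emph{Betti numbers of hypersurfaces and defects of linear systems}, Duke Math. J. \textbf{60} (1990), 285--298.

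\bibitem{Gr89}
M.\,Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. \textbf{1389} (1989), 76--86.

\bibitem{Gri69}
P.\,Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem{Gri76}
P.\,Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. \textbf{35} (1976), 321--390.

\bibitem{IaKa99}
A.\,Iarrobino, V.\,Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. \textbf{1721}, Springer, 1999.

\bibitem{Kl22}
R.\,Kloosterman, \emph{Maximal families of nodal varieties with defect}, Math. Z. \textbf{300} (2022); arXiv:1310.0227.

\bibitem{Kv25}
K.\,Kvitko, \emph{Ciliberto--Di Gennaro conjecture for sextic hypersurfaces}, arXiv:2505.06742.

\bibitem{LoPi95}
A.\,Lopez, G.\,Pirola, \emph{On the curves through a general point of a smooth surface in $\PP^3$}, Math. Z. \textbf{219} (1995), 93--106.

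\bibitem{Pi23}
N.\,Picoco, \emph{Geometry of points satisfying Cayley--Bacharach conditions and applications}, arXiv:2201.01665.

\bibitem{PRS14}
F.\,Polizzi, A.\,Rapagnetta, P.\,Sabatino, \emph{On factoriality of threefolds with isolated singularities}, Michigan Math. J. \textbf{63} (2014); arXiv:1305.4371.

\bibitem{Sa84}
F.\,Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984), 877--887.

\bibitem{St78}
R.\,Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\end{thebibliography}

\end{document}
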